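# Freeness over the associated order in degree $p$: a proof by convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Gil-Muñoz's theorem on the Hopf–Galois module structure of the ring of integers in a degree $p$ extension of $p$-adic fields. It includes the cyclic case, due to Bertrandias, Bertrandias and Ferton. The ring of integers is spanned by monomials indexed by the lattice points on or above a convex polygon. Each corner of the polygon requires a separate generator, because a corner is not a midpoint. This observation and a direct converse give both classical criteria at once: "$a\mid p-1$" and "the continued fraction has length at most 4".

## 1. Introduction

### The theorem

Let $p$ be an odd prime and $L/K$ a totally ramified extension of degree $p$ of $p$-adic fields, with normal closure $\widetilde L$. Let $\pi$ be a uniformizer of $K$, and let $e$ be the ramification index of $K/\mathbb Q_p$. The group $\mathrm{Gal}(\widetilde L/K)$ is solvable and transitive of degree $p$, so
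$$\mathrm{Gal}(\widetilde L/K)=\langle\sigma\rangle\rtimes\langle\tau\rangle,\qquad \tau\sigma\tau^{-1}=\sigma^g,\qquad L=\widetilde L^{\tau}.$$
Here $\sigma$ has order $p$, and $g\in\mathbb F_p^\times$ has the same order as $\tau$. Put $M=\widetilde L^\sigma$.

The unique Hopf–Galois structure on $L/K$ is $H=M[\langle\sigma\rangle]^\tau$, where $\tau$ acts naturally on $M$ and by conjugation on $\langle\sigma\rangle$ [C]. It is a commutative $K$-algebra of dimension $p$. It acts faithfully on $L$, by restriction of the action of $M[\langle\sigma\rangle]$ on $\widetilde L=ML$. The associated order is
$$\mathfrak A=\{\alpha\in H:\alpha\mathcal O_L\subseteq\mathcal O_L\}.$$
Both $\mathfrak A$ and $\mathcal O_L$ have rank $p$ over $\mathcal O_K$. So $\mathcal O_L$ is free over $\mathfrak A$ if and only if it is generated by one element.

We use the following notation.

- $r$ is the ramification index of $M/K$, a divisor of $p-1$.
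- $t\geq1$ is the ramification jump of $\widetilde L/M$, and $\ell=t/r$ is that of $L/K$.
- $c$ is the remainder of $t$ modulo $r$, and $b=\ell-pc/r\in\mathbb Z$.
- $a\in\{0,\dots,p-1\}$ is the common residue of $\ell$ and $b$ modulo $p$.
- $n$ is the length of the continued fraction $b/p=[a_0;a_1,\dots,a_n]$, where $a_n\ge2$ if $n\geq1$.

Let $\chi:\mathbb F_p^\times\to\mathbb Z_p^\times$ be the Teichmüller character. Take any $y\in M$ with $\tau y=\chi(g)y$ and $v_M(y)=c$ (Lemma 1 shows that one exists), and put
$$\Psi=-\frac1y\sum_{j=1}^{p-1}\chi(j)^{-1}\sigma^j .$$

**Theorem** (Gil-Muñoz [G2, Theorem 1.2]).

1. *If $a=0$, then $\mathfrak A$ is the maximal order of $H$, and $\mathcal O_L$ is $\mathfrak A$-free.*
2. *If $a\ne0$, then the elements $\pi^{-w(i)}\Psi^i$, $0\le i\le p-1$, form an $\mathcal O_K$-basis of $\mathfrak A$, where*
$$d(i)=\Big\lfloor\frac{a+ib}p\Big\rfloor,\qquad w(i)=\min_{0\le j\le p-1-i}\big(d(i+j)-d(j)\big).$$
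3. *If $a\mid p-1$, then $\mathcal O_L$ is $\mathfrak A$-free. The converse holds if $\ell<\frac{pe}{p-1}-1$.*
4. *If $\ell\ge\frac{pe}{p-1}-1$, then $\mathcal O_L$ is $\mathfrak A$-free if and only if $n\le4$.*

In [G2] the theorem is stated for $\widetilde L/K$ totally ramified, and the general case is reduced to that one by base change. We need neither the hypothesis nor the reduction.

### Earlier proofs

The cyclic case is due to F. Bertrandias, J.-P. Bertrandias and M.-J. Ferton [BF, BBF], with full proofs in [F]. Gil-Muñoz treated the dihedral case in [G1] and the general case in [G2].

For $\ell<\frac{pe}{p-1}-2$, part (3) was proved with scaffolds by Byott, Childs and Elder [BCE] in the cyclic case, and by Elder [E] in general. Del Corso, Ferri and Lombardo [DFL] reproved the cyclic case of (1)–(3). They omitted (4), noting that it would involve computations very similar to the original ones. The recent paper [G3] treats fractional ideals and refers to [G2] for $\mathcal O_L$ itself.

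To my knowledge, all existing proofs of (4) follow [BBF]. They parametrize the successive minima of the fractional parts of $ja/p$ by semiconvergents. They then compute a family of $p\times p$ matrices modulo $\pi$, entry by entry, and decide by a case analysis whether some linear combination is invertible. The proof of (1)–(3) in [G2] also uses Elder's defining equations, the main theorem on scaffolds, and a Hopf–Galois version of Kummer theory.

### What is new

The new contribution is the proof, which uses none of those tools. Parts (3) and (4) both follow from Proposition 4, which bounds the number of generators of $\mathcal O_L$ below by a count of vertices of a polygon. When that count is at most one, it gives an explicit free generator. Beyond the setting above, we use only textbook facts about local fields and convergents of continued fractions.

Several ingredients are known, and we prove what we need of them. The element $\Psi$ and its equation come from Tate–Oort [TO] and Childs [C], and were applied to this problem in [E, G2]. Building a basis from an element of valuation $a$ goes back to [BF]. Counting generators by means of indecomposable monomials is in the spirit of de Smit–Thomas [dST] and [BCE]. The polygon is Klein's classical picture of a continued fraction; see [Ge, §2.5.4].

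## 2. A generator of $H$, and the case $a=0$

Let $v$ be the valuation on $\widetilde L$ with $v(L^\times)=\mathbb Z$. Thus $v(\pi)=p$, $v(p)=pe$, and $v=\frac pr v_M$ on $M$. Put
$$T=\pi^{-\lfloor b/p\rfloor}\Psi,\qquad \kappa=pe-(p-1)\ell .$$

**Lemma 1.** *An element $y$ as above exists, and the following hold.*

(a) *For $z\in L^\times$ we have $v(Tz)\ge v(z)+a$, with equality if $p\nmid v(z)$.*

(b) *The elements $1,T,\dots,T^{p-1}$ form a $K$-basis of $H$. Moreover $T^p=\mu T$, where $\mu\in K$ and $v(\mu)=(p-1)a+\kappa$.*

(c) *We have $\kappa\in\{a,a+p,a+2p,\dots\}$, and $\kappa=a$ if and only if $\ell\ge\frac{pe}{p-1}-1$.*

*Proof.* Put $F(X)=-\sum_{j=1}^{p-1}\chi(j)^{-1}X^j$ and $\psi=F(\sigma)$. Since $F(1)=0$ and $F'(1)\equiv1\pmod p$,
$$F(X)\in \mathbb Z_p^\times\,(X-1)+(X-1)^2\,\mathbb Z_p[X].\tag{2.1}$$

Let $\varpi$ be a uniformizer of $\widetilde L$, so that $v(\sigma\varpi/\varpi-1)=\ell>0$. Write $z\in\widetilde L^\times$ as $\sum_{i=0}^{p-1}c_i\varpi^i$ with $c_i\in M$. The nonzero terms have distinct valuations. The operator $\sigma-1$ kills $c_0$ and raises the valuation of every other nonzero term by exactly $\ell$. Hence $v((\sigma-1)z)\ge v(z)+\ell$, with equality if $v(z)\notin v(M^\times)$. By (2.1), the same is true of $\psi$. In particular, for $z\in L^\times$,
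$$v(\psi z)\ge v(z)+\ell,\quad\text{with equality if }p\nmid v(z).\tag{2.2}$$

Let $\zeta$ be a primitive $p$-th root of unity. Reindexing the sum that defines $F$ gives
$$F(\zeta^j)=\chi(j)F(\zeta)\quad(j\in\mathbb F_p^\times),\qquad \tau\psi\tau^{-1}=F(\sigma^g)=\chi(g)\psi .$$
So $s=F(\zeta)^{p-1}$ lies in $\mathbb Q_p$. By (2.1) it has the same valuation as $(\zeta-1)^{p-1}$, and hence as $p$. The values of $F$ at the $p$-th roots of unity are the $p$ distinct roots of $X^p-sX$. This is therefore the minimal polynomial of $\psi$ over $M$.

By Hilbert's Theorem 90 there is $y\in M^\times$ with $\tau y=\chi(g)y$. After multiplying by a power of $\pi$, we may assume $0\le v_M(y)<r$. For any such $y$ we have $\psi/y\in H$, so $\psi/y$ preserves $L$. Then (2.2) shows that $\ell-v(y)=(t-p\,v_M(y))/r$ is an integer. As $p\equiv1\pmod r$, this forces $v_M(y)=c$ and $v(y)=\ell-b$.

Thus $T=\psi/y_1$, where $y_1=\pi^{\lfloor b/p\rfloor}y$ has valuation $\ell-a$. This gives (a), and it gives (b) with $\mu=s/y_1^{p-1}$.

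Applying (a) to $\mu Tz=T^{p-1}(Tz)$, for any $z$ with $Tz\neq0$, gives $v(\mu)\ge(p-1)a$. So $\kappa\ge0$. Since $p\mid v(\mu)$, we also have $\kappa\equiv a\pmod p$. Finally, $\ell\ge\frac{pe}{p-1}-1$ is equivalent to $\kappa\le p-1$. This proves (c). ∎

**Proof of the theorem when $a=0$.** By Lemma 1(a), $T\in\mathfrak A$, and $v(T^iz)=1$ for all $i$ whenever $v(z)=1$. Hence $\mu$ is a unit, and $X^p-\mu X$ is separable modulo $\pi$. So $\mathcal O_K[T]$ is the maximal order of $H$, and it must equal $\mathfrak A$.

The algebra $H$ is a product of fields acting faithfully on $L$, and $\dim_KL=\dim_KH$. Therefore $L\cong H$ as an $H$-module. Since $\mathfrak A$ is the corresponding product of discrete valuation rings, the lattice $\mathcal O_L$ is free over it. This proves (1). Here $\kappa=0$ and $n=0$, so (3) is vacuous and (4) holds. ∎

**From now on, $a\ne0$.**

## 3. Lattice points and the associated order

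Write $P=(x(P),h(P))$ for a point of the plane, and call $x(P)$ its *column* and $h(P)$ its *height*. Put
$$\Lambda=\{(x,h)\in\mathbb Z^2: h\equiv ax \pmod p\},\qquad S=\{(x,h)\in\Lambda:1\le x\le p,\ h\ge0\}.$$
Three points of $\Lambda$ play a special role:
$$A=(1,a),\qquad B=(p,0),\qquad W=(p-1,-\kappa).$$
Note that $A+W=B$ when $\kappa=a$.

Fix $\theta\in L$ with $v(\theta)=a$. For $(x,h)\in\Lambda$ define
$$z_{(x,h)}=\pi^{(h-ax)/p}\,T^{x-1}\theta\quad(x\ge1),\qquad T_{(x,h)}=\pi^{(h-ax)/p}\,T^{x}\quad(x\ge0).$$
Then $z_A=\theta$, and the operators $T_D$ act by translation:
$$T_Dz_P=z_{P+D}.$$

By Lemma 1(a) and induction, $v(T^{x-1}\theta)=ax$ for $1\le x\le p$. So
$$v(z_P)=h(P)\qquad\text{if }1\le x(P)\le p.\tag{3.1}$$
By Lemma 1(b), $T_WT=uT$, where $u=\mu\pi^{-v(\mu)/p}\in\mathcal O_K^\times$. So
$$z_{P+W}=u\,z_P\qquad\text{if }x(P)\ge2.\tag{3.2}$$
A point beyond column $p$ can be brought back to columns $2,\dots,p$ by subtracting $W$ one or more times. Hence
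$$v(z_P)\ge h(P)+\kappa\qquad\text{if }x(P)>p.\tag{3.3}$$

For $1\le x\le p$, let $L_x=KT^{x-1}\theta$. Nonzero elements of different $L_x$ have valuations in different classes modulo $p$. Therefore $L=\bigoplus L_x$ and
$$\mathcal O_L=\bigoplus_{x=1}^p(\mathcal O_L\cap L_x)=\sum_{P\in S}\mathcal O_Kz_P.\tag{3.4}$$

**Proof of part (2).** Let $\alpha=\sum_{i=0}^{p-1}c_iT^i\in\mathfrak A$, with $c_i\in K$. Applying (3.4) to $\alpha\theta$ gives $c_0\theta\in\mathcal O_L$. As $a<p$, we get $c_0\in\mathcal O_K$, so $\alpha-c_0\in\mathfrak A$. For each $x$, the operators $T,\dots,T^{p-1}$ send $L_x$ to the lines $L_2,\dots,L_p$ in some order. So (3.4) shows that every term $c_iT^i$ lies in $\mathfrak A$.

It remains to decide when $\pi^{-k}\Psi^i\in\mathfrak A$, for $k\in\mathbb Z$ and $0\le i\le p-1$. Write this element as $T_D$. Since $v(\Psi^j\theta)=a+jb$, the elements $\pi^{-d(j)}\Psi^j\theta$ with $0\le j\le p-1$ form a basis of $\mathcal O_L$. Those with $j\le p-1-i$ all have integral images under $T_D$ if and only if $k\le w(i)$.

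Suppose this holds. The case $j=0$ gives $h(D)\ge-a$. By (3.3), the images of the remaining basis elements have valuation at least $h(D)+\kappa\ge\kappa-a\ge0$. So $\pi^{-k}\Psi^i\in\mathfrak A$ if and only if $k\le w(i)$. ∎

In particular, $\mathfrak A$ is spanned over $\mathcal O_K$ by elements $T_D$ with $0\le x(D)\le p-1$.

## 4. The polygon

Put $m=\lceil n/2\rceil$. The next lemma says that the lower boundary of the convex hull of $S$ is a polygon from $A$ to $B$ with $m$ edges.

**Lemma 2.** *There are points $A=V_0,V_1,\dots,V_m=B$ of $S$, in strictly increasing columns, and distinct linear forms $f_1,\dots,f_m$ in $x,h$ with positive coefficients, such that*
$$f_k\ge p\ \text{ on }S,\qquad f_k(V_{k-1})=f_k(V_k)=p .$$
*Moreover, $m=1$ if and only if $a\mid p-1$.*

*Proof.* We have $a/p=[0;a_1,\dots,a_n]$. If $n$ is odd, replace $a_n$ by the two terms $a_n-1,1$. After renaming, $a/p=[0;a_1,\dots,a_{2m}]$. Let $p_i/q_i$ be the convergents, and put
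$$P_i=(q_i,\ aq_i-pp_i)\in\Lambda\qquad(0\le i\le 2m).$$
Then $P_0=A$ and $P_{2m}=B$. The odd convergents exceed $a/p$ and the even ones do not, so $h(P_i)<0$ for odd $i$ and $h(P_i)\ge0$ for even $i$. The usual recurrence and determinant identity read
$$P_{2k}=P_{2k-2}+a_{2k}P_{2k-1},\qquad \det(P_{2k-1},P_{2k})=p .$$

Take $V_k=P_{2k}$ and $f_k(P)=\det(P_{2k-1},P)$. These forms are distinct, they have positive coefficients, and $f_k(V_{k-1})=f_k(V_k)=p$. The determinant of any two vectors of $\Lambda$ is divisible by $p$. Since $f_k$ is positive on $S$, it is at least $p$ there.

If $m=1$, then $a/p=a_2/(a_1a_2+1)$ in lowest terms, so $a\mid p-1$. Conversely, if $a\mid p-1$, then $a/p=[0;\frac{p-1}a,a]$, so $n\le2$. ∎

Call $V_1,\dots,V_{m-1}$ the *corners*, and put
$$\mathcal V=\begin{cases}\{V_1,\dots,V_{m-1}\}&\text{if }\kappa=a,\\ \{A,V_1,\dots,V_{m-1}\}&\text{if }\kappa>a.\end{cases}$$
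By Lemma 2, each point of $\mathcal V$ is the lowest point of $S$ in its column.

**Lemma 3.** *Let $V\in\mathcal V$ and $Q,R\in S$. If $Q+R=2V+\varepsilon W$ with $\varepsilon\in\{-1,0,1\}$, then $\varepsilon=0$ and $Q=R=V$.*

*Proof.* First suppose $\varepsilon=0$. If $V=A$, the conclusion is clear, since $A$ is the lowest point in the first column of $S$. If $V=V_k$ is a corner, then $f_k$ and $f_{k+1}$ must both equal $p$ at $Q$ and at $R$. These two forms are linearly independent, being distinct with the same nonzero value at $V$. So $Q=R=V$.

Next we show that
$$2x(V)\le p\qquad\text{and}\qquad 2h(V)<\kappa.\tag{4.1}$$
For $V=A$ this holds because then $\kappa\ge a+p>2a$. For a corner, the case $\varepsilon=0$ shows that neither $2V-B$ nor $2V-A$ lies in $S$. The point $2V-B$ has nonnegative height and column $2x(V)-p\le p$, so we must have $2x(V)-p\le0$. The point $2V-A$ then has column between $1$ and $p$, so its height must be negative. Thus $2h(V)<a\le\kappa$.

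Now $Q+R$ has column at least $2$ and nonnegative height. By (4.1), $2V-W$ has column at most $1$, and $2V+W$ has negative height. So $\varepsilon=\pm1$ is impossible. ∎

## 5. Freeness

**Proposition 4.** *The $\mathfrak A$-module $\mathcal O_L$ needs at least $|\mathcal V|$ generators. If $|\mathcal V|\le1$, then it is free, with generator*
$$\xi=\begin{cases}z_A&\text{if }m=1,\\ z_{V_1}+z_A-u^{-1}z_B&\text{if }m=2\text{ and }\kappa=a.\end{cases}$$

*Proof of the lower bound.* Let
$$N=\sum_{P\in S\setminus\mathcal V}\mathcal O_Kz_P .$$
By (3.4), $\mathcal O_L/N$ is a vector space of dimension $|\mathcal V|$ over $\mathcal O_K/\pi\mathcal O_K$. It suffices to show that
$$\mathfrak Az\subseteq\mathcal O_Kz+N\qquad\text{for all }z\in\mathcal O_L,\tag{5.1}$$
for then every set of $\mathfrak A$-generators spans this vector space. By §3 we need only consider operators $T_D\in\mathfrak A$ with $0\le x(D)\le p-1$. The case $D=0$ is trivial.

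*Case $D\ne0,W$.* For $Q\in S$, put
$$Q'=\begin{cases}Q+D&\text{if }x(Q+D)\le p,\\ Q+D-W&\text{otherwise.}\end{cases}$$
By (3.2), $T_Dz_Q$ is a unit multiple of $z_{Q'}$. It is integral, so $Q'\in S$ by (3.1).

Suppose that $Q'=V\in\mathcal V$. Each of $V-Q$ and $V'-V$ equals $D$ or $D-W$. So $Q+V'=2V+\varepsilon W$ with $\varepsilon\in\{-1,0,1\}$. Lemma 3 gives $Q=V$, which contradicts $D\ne0,W$. Hence $Q'\notin\mathcal V$ for all $Q\in S$, and $T_D\mathcal O_L\subseteq N$.

*Case $D=W$.* The element $T_Wz_A$ is integral and has valuation $a-\kappa$. So $\kappa=a$, and neither $A$ nor $B$ lies in $\mathcal V$. The operator $T_W-u$ kills $L_2,\dots,L_p$ and sends $z_A$ to $z_B-uz_A\in N$. Hence $(T_W-u)\mathcal O_L\subseteq N$.

This proves (5.1).

*Proof of freeness.* Suppose $|\mathcal V|\le1$. Then either $m=1$, or $m=2$ and $\kappa=a$. In both cases $V=V_{m-1}$ satisfies $f_1(V)=f_m(V)=p$.

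For $P,Q\in S$, put $R=P+Q-V$. By Lemma 2,
$$f_1(R)\ge p=f_1(A),\qquad f_m(R)\ge p=f_m(B).$$
As the forms have positive coefficients, it follows that
$$x(R)\le1\ \Longrightarrow\ h(R)\ge a,\qquad\qquad x(R)\le p\ \Longrightarrow\ h(R)\ge0.\tag{5.2}$$
Likewise $f_1(V)=f_1(A)$ gives $h(V)\le a$, so in every case $h(R)\ge-a\ge-\kappa$. By (3.1) and (3.3), therefore,
$$z_R\in\mathcal O_L\qquad\text{whenever }x(R)\ge1.\tag{5.3}$$

*Case $m=1$.* Here $V=A$. For all $P,Q\in S$ we have $T_{P-A}z_Q=z_R\in\mathcal O_L$. So $T_{P-A}\in\mathfrak A$, and $z_P=T_{P-A}z_A\in\mathfrak Az_A$. Thus $\mathcal O_L=\mathfrak Az_A$.

*Case $m=2$, $\kappa=a$.* For $P\in S$, put $D=P-V+W$. Since $x(V)\le p-1$, we have $x(D)\ge1$. For $Q\in S$, consider $T_Dz_Q=z_{R+W}$.

- If $x(R)\ge2$, it equals $uz_R$, which is integral by (5.3).
- If $x(R)\le1$, it has valuation $h(R)-a\ge0$, by (3.1) and (5.2).

So $T_D\in\mathfrak A$.

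Since $z_B=T_Wz_A$ and $TT_W=uT$, the operator $T$ kills $z_A-u^{-1}z_B$. So does $T_D$, because $x(D)\ge1$. Therefore
$$T_D\xi=T_Dz_V=z_{P+W}=uz_P\qquad\text{if }x(P)\ge2 .$$
Thus $\mathfrak A\xi$ contains $z_P$ for every $P\in S$ outside the first column. In particular it contains $z_V$ and $z_B$, and hence also $z_A=\xi-z_V+u^{-1}z_B$. By (3.4), $\mathfrak A\xi=\mathcal O_L$. ∎

**Proof of parts (3) and (4).** By Proposition 4, $\mathcal O_L$ is free if and only if $|\mathcal V|\le1$. We combine this with Lemma 1(c) and Lemma 2.

- If $a\mid p-1$, then $m=1$, so $\mathcal O_L$ is free.
- If $\ell<\frac{pe}{p-1}-1$, then $\kappa>a$ and $|\mathcal V|=m$. Freeness is equivalent to $m=1$, that is, to $a\mid p-1$.
- If $\ell\ge\frac{pe}{p-1}-1$, then $\kappa=a$ and $|\mathcal V|=m-1$. Freeness is equivalent to $m\le2$, that is, to $n\le4$.

This completes the proof of the theorem. ∎

**Examples.** For $p=5$ and $a=3$, the polygon has vertices $(1,3),(2,1),(5,0)$. There is one corner, so $\mathcal O_L$ is free exactly when $\ell\ge\frac{pe}{p-1}-1$. For $p=13$ and $a=8$, the vertices are $(1,8),(2,3),(5,1),(13,0)$. There are two corners, so $\mathcal O_L$ is never free. Both conclusions agree with the examples at the end of [G2].

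## References

[BBF] F. Bertrandias, J.-P. Bertrandias and M.-J. Ferton, *Sur l'anneau des entiers d'une extension cyclique de degré premier d'un corps local*, C. R. Acad. Sci. Paris Sér. A 274 (1972), 1388–1391.

[BF] F. Bertrandias and M.-J. Ferton, *Sur l'anneau des entiers d'une extension cyclique de degré premier d'un corps local*, C. R. Acad. Sci. Paris Sér. A 274 (1972), 1330–1333.

[BCE] N. P. Byott, L. N. Childs and G. G. Elder, *Scaffolds and generalized integral Galois module structure*, Ann. Inst. Fourier 68 (2018), 965–1010.

[C] L. N. Childs, *On the Hopf Galois theory for separable field extensions*, Comm. Algebra 17 (1989), 809–825.

[DFL] I. Del Corso, F. Ferri and D. Lombardo, *How far is an extension of $p$-adic fields from having a normal integral basis?*, arXiv:2005.07932.

[dST] B. de Smit and L. Thomas, *Local Galois module structure in positive characteristic and continued fractions*, Arch. Math. 88 (2007), 207–219.

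[E] G. G. Elder, *Ramified extensions of degree $p$ and their Hopf–Galois module structure*, J. Théor. Nombres Bordeaux 30 (2018), 19–40.

[F] M.-J. Ferton, doctoral thesis, Grenoble, 1972, Chapitre II.

[Ge] O. N. German, *Geometry of Diophantine exponents*, arXiv:2210.16553.

[G1] D. Gil-Muñoz, *The ring of integers of Hopf-Galois degree $p$ extensions of $p$-adic fields with dihedral normal closure*, arXiv:2205.13517.

[G2] D. Gil-Muñoz, *Hopf-Galois module structure of degree $p$ extensions of $p$-adic fields*, arXiv:2410.10383.

[G3] D. Gil-Muñoz, *The module structure of ideals in degree $p$ extensions of $p$-adic fields*, arXiv:2611.02301.

[TO] J. Tate and F. Oort, *Group schemes of prime order*, Ann. Sci. École Norm. Sup. (4) 3 (1970), 1–21.
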